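\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Approximate Counting of Subgraphs \\ in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The copies of a $k$-vertex pattern of bounded treewidth in an
$n$-vertex graph can be approximately counted in time
$2^{O(k)}n^{O(1)}$. We ask when the dependence on $k$ can be made
subexponential. Our main result is a deterministic algorithm with
relative error $2^{-\sqrt k}$ and running time
$2^{O(k\log\log k/\sqrt{\log k})}n^{O(1)}$. It applies to all patterns
that fall into components of bounded size after the deletion of a
bounded number of vertices, and to packings of sets of bounded size.
The algorithm combines a new sparsification method for counting
problems with the tensor contraction theorem behind the recently
announced refutation of the Exponential Time Hypothesis. For every
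other hereditary class of patterns, in vertex-weighted or directed
graphs, we show that time $2^{o(k)}n^{O(1)}$ is impossible unless
$\mathrm{FPT}=\mathrm{W}[1]$. For paths and cycles this lower bound holds
even in unweighted undirected graphs, where a path can be \emph{found}
in subexponential time.

\textbf{Key words:} approximate counting of subgraphs, balanced
splitters, set packing, sparsification, subexponential algorithms.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the time needed to estimate how often a
pattern $H$ on $k$ vertices occurs in a graph $G$ on $n$ vertices.
Alon and Gutner \cite{AG1} introduced balanced families of hash
functions in order to do this deterministically, and much of the later
work has aimed at a smaller base in a running time of the form
$c^kn^{O(1)}$. We show that for a large class of patterns no exponential
term is needed. We also show that, in a precise sense, the class cannot
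be enlarged.

\textbf{Balanced Hashing and Approximate Counting.} Color-coding
\cite{AYZ} finds a pattern of bounded treewidth in time
$2^{O(k)}n^{O(1)}$. Exact counting is $\#\mathrm{W}[1]$-hard for paths
\cite{FG}, and more generally whenever the vertex cover number of the
patterns is unbounded \cite{CM}. Arvind and Raman \cite{AR} gave a
randomized approximation scheme for bounded treewidth. It was
derandomized in \cite{AG1}, with dependence $2^{O(k\log\log k)}$ on $k$.
For paths, the deterministic bound was then lowered to $(2e)^{k+o(k)}$
\cite{AG2}, to $4^{k+o(k)}$ \cite{LBSZ} and to $2.619^k$ \cite{LSZ}. The
last bound also covers patterns of bounded treewidth and set packings.
Randomized algorithms with base $2$ for paths were found recently
\cite{Koana,PSZX}.

\textbf{Subexponential Algorithms.} The Exponential Time Hypothesis
implies that some base larger than $1$ is necessary, both for paths and
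for packings of triangles. A recent preprint \cite{OpenAI} refutes this
hypothesis and gives a subexponential algorithm for contracting sparse
tensor networks. Koana, Kumabe and Nederlof \cite{KKN} and Chen, Mao
and Zhang \cite{CMZ} deduced that Set Cover with sets of bounded size
can be solved in time subexponential in the size of the universe. Their
sparsification results, which concern decision and optimization, are
the closest predecessors of our algorithm. A framework for
parameterized problems is developed in \cite{KPSXZ}. Ajaykrishnan,
Lokshtanov, Saurabh and Xue \cite{ELSX} find a path on $k$ vertices in an
undirected graph in randomized time $2^{o(k)}n^{O(1)}$. For directed
paths, a deterministic algorithm of this kind would imply
$\mathrm{FPT}=\mathrm{W}[1]$ \cite{ELSX,KK}.

\textbf{Sparse Covers.} A sparse instance of a decision problem has to
retain only one solution. For counting, the discarded solutions must be
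accounted for as well. We replace parts of the input by averages of
sparse weighted instances, which we call covers. A balanced family
controls the error in both directions, whereas a cover is only required
never to underestimate. The overestimate is removed afterwards by a
local search.

\textbf{Our Results.} The \emph{vertex integrity} of $H$ is the minimum,
over all $X\subseteq V(H)$, of $|X|$ plus the order of a largest
component of $H-X$. Our main result is a deterministic algorithm that
approximates the number of copies of a pattern of bounded vertex
integrity within a factor of $1+2^{-\sqrt k}$ in time
$$
2^{O(k\log\log k/\sqrt{\log k})}\,n^{O(1)} .
$$
The graphs may be directed and may have polynomially bounded vertex
weights. For fixed $r$, the same bound holds for counting the matchings
that cover $k$ vertices in an $r$-uniform hypergraph
(Theorems~\ref{thm:main} and~\ref{thm:subgraph}). For packings of
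triangles or $3$-dimensional matchings, we know of no earlier
subexponential approximation scheme, even a randomized one.

In the other direction, we prove that the number of paths, or of
cycles, on $k$ vertices in an unweighted undirected graph cannot be
approximated within a factor of $n$ in time $2^{o(k)}n^{O(1)}$, unless
$\mathrm{FPT}=\mathrm{W}[1]$ (Theorem~\ref{thm:paths}). The proof applies
also to randomized algorithms, provided that Clique has no randomized
fixed-parameter algorithm. Together with \cite{ELSX}, this separates
approximate counting from detection for undirected paths.

The two results lead to a classification. If
$\mathrm{FPT}\ne\mathrm{W}[1]$, then a hereditary class of patterns admits
subexponential approximate counting in vertex-weighted graphs, or in
directed graphs, if and only if its vertex integrity is bounded
(Theorem~\ref{thm:dichotomy}).

The running time of our algorithm relies on the contraction theorem of
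\cite{OpenAI}, which we state as Theorem~\ref{thm:contraction} and do not
reprove. The sparsification and the lower bounds do not use it. We do
not improve the known upper bounds for paths.

\textbf{Techniques.} A balanced splitter reduces the universe to about
$k\log^2k$ colors. A small part of a packing then has few possible
unions. We deduce that a sample from a packing predicts its other sets
well enough for importance sampling, with polylogarithmically many
candidates for each set. This step borrows three known ideas:
conditioning on a random prefix, as in correlation rounding \cite{BRS};
a union bound over short hypotheses \cite{BEHW}; and the control of a
second moment by a spread condition \cite{ALWZ,FKNP}.

The resulting estimator may have a heavy upper tail. The method of
conditional expectations, which we apply much as in \cite{AG1},
therefore yields a lower bound at every point but an upper bound for
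only one linear objective. We show that this suffices, because a choice
of covers that cannot be improved by changing one cover is accurate as a
whole. The lower bound for paths uses the binary tree consistency test
of \cite{ELSX,KK}. The new point is that multiplicities of paths can
take over the role of edge directions.

\section{Packings, Boxes and Covers}\label{sec:covers}

We write $[n]=\{1,\ldots,n\}$, and $\log$ denotes the binary logarithm.
The positive integer $r$ is fixed, and implicit constants may depend on
it. A function on $r$-element sets is taken to be zero on all other
sets.

\begin{definition}
For nonnegative functions $G_1,\ldots,G_m$ on the subsets of a finite
set, let
$$
Z(G_1,\ldots,G_m)=\sum G_1(U_1)\cdots G_m(U_m),
$$
where the sum is over all sequences of pairwise disjoint sets
$U_1,\ldots,U_m$. The convolution $(G_1*\cdots*G_m)(U)$ is the same sum
restricted to the sequences whose union is $U$.
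\end{definition}

Thus $Z$ is linear in each argument, and it does not change when some
of its arguments are replaced by their convolution.

\begin{definition}
A $\Delta$-box is a function $B=b_1*\cdots*b_g$, given together with its
factors, where each $b_i$ is a nonnegative function on $r$-element sets
with at most $\Delta$ nonzero values. A $\Delta$-cover of size $T$ of a
function $F$ is a function $G=\alpha(B_1+\cdots+B_T)$, with $\alpha>0$ and
$\Delta$-boxes $B_j$, such that $G(U)\ge F(U)$ for all $U$.
\end{definition}

When several covers are composed, their joint error is at most the sum
of the errors that can be seen by changing one of them at a time.

\begin{lemma}\label{lem:compose}
Suppose that $G_a\ge F_a\ge0$ for all $a\in[m]$. Let
$Y=Z(G_1,\ldots,G_m)$, and let $Y_a$ be obtained from $Y$ by replacing
$G_a$ with $F_a$. Then
$$
0\le Y-Z(F_1,\ldots,F_m)\le\sum_{a=1}^m(Y-Y_a).
$$
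\end{lemma}

\begin{proof}
For numbers $y_a\ge x_a\ge0$ we have
$$
0\le\prod_a y_a-\prod_a x_a
=\sum_a (y_a-x_a)\prod_{j<a}x_j\prod_{j>a}y_j
\le\sum_a(y_a-x_a)\prod_{j\ne a}y_j .
$$
Take $y_a=G_a(U_a)$ and $x_a=F_a(U_a)$, and sum over all disjoint
$U_1,\ldots,U_m$.
\qed
\end{proof}

Let $f_1,\ldots,f_g$ be nonnegative functions on $\binom{[K]}{r}$. For
$I\subseteq[g]$, let $F_I$ be the convolution of the $f_i$ with $i\in I$,
where $F_\emptyset$ is the indicator of the empty set. A \emph{packing on
$I$} is a sequence $S_I=(S_i)_{i\in I}$ of pairwise disjoint sets whose
weight $f(S_I)=\prod_{i\in I}f_i(S_i)$ is positive. Its \emph{share} is
$$
\rho(S_I)=\frac{f(S_I)}{F_I(\bigcup_{i\in I}S_i)}\le1 .
$$

\begin{lemma}\label{lem:share}
Let $I\subseteq[g]$.
\begin{enumerate}
\item The shares of all packings on $I$ sum to at most $\binom{K}{r|I|}$.
\item If $S_I$ is a packing and $J\subseteq I$, then
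$\rho(S_I)\le\rho(S_J)\rho(S_{I\setminus J})$.
\item The packings on $[g]$ that extend a packing $S_I$ and have union
$U$ have total weight at most $\rho(S_I)F_{[g]}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each union that occurs, the corresponding shares sum to $1$. This
gives the first part. If $J,J'$ are disjoint and $V,V'$ are disjoint,
then $F_J(V)F_{J'}(V')\le F_{J\cup J'}(V\cup V')$, which gives the second
part. For the third, let $V$ be the union of $S_I$ and assume
$V\subseteq U$. The weight in question is
$\rho(S_I)F_I(V)F_{[g]\setminus I}(U\setminus V)$, and the same inequality
applies.
\qed
\end{proof}

\section{Probabilistic Constructions}\label{sec:prob}

Our goal is to estimate $Z(f_1,\ldots,f_p)$, where $k=rp$ is the number
of elements in a packing. Until the end of the proof of
Theorem~\ref{thm:main}, we assume that $k$ is sufficiently large in terms
of $r$. Set
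$$
\ell=\lceil\log k\rceil,\qquad m=\ell^2,\qquad
\eta=2^{-\lceil2\sqrt k\rceil}.
$$
Let $K$ be the power of $2$ with $k\ell^2\le K<2k\ell^2$, and put
$M=\binom Kr$, so that $\log M=O(\ell)$.

The $p$ functions will be divided into $m$ groups, and this section
treats one group. Thus $g$ is $\lfloor p/m\rfloor$ or $\lceil p/m\rceil$,
the functions $f_1,\ldots,f_g$ map $\binom{[K]}r$ to $\{0,1,\ldots,W\}$ for
some $W\ge4$, and $F=f_1*\cdots*f_g$. The remaining parameters are
\begin{gather*}
\gamma=\ell^{-2},\qquad u=\lceil\gamma g\rceil,\qquad
t=\lceil g/\ell^9\rceil,\qquad \lambda=(3K/t)^{r+1},\\
R=2\lceil\log M\rceil/\gamma,\qquad
\Delta=\lceil2(R+1)\lambda/\gamma\rceil,\qquad \Lambda=M^{7u}.
\end{gather*}
Since $g=\Theta(k/\ell^2)$, we have $R=O(\ell^3)$, $\Delta=\ell^{O(1)}$ and
$\Lambda=2^{O(g/\ell)}$.

A \emph{predictor} is a sequence $\pi=(\pi_1,\ldots,\pi_g)$ of probability
distributions on $\binom{[K]}r$. We first show that a small family of
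predictors accounts for the shares of all packings.

\begin{lemma}\label{lem:predict}
There is a family $\mathcal P$ of at most $(gM)^t$ predictors with the
following property. For every packing $S_I$ there are $\pi\in\mathcal P$
and $I'\subseteq I$ such that $|I\setminus I'|<3t$ and
$$
\rho(S_I)\le\prod_{i\in I'}\lambda\pi_i(S_i).
$$
\end{lemma}

\begin{proof}
Put $N=\binom K{rt}$. Consider the sequences of $t$ pairs $(i,S_i)$ that
list, in some order, a packing on $t$ distinct indices. Give each
sequence a mass equal to its share divided by $g^tN$. By
Lemma~\ref{lem:share}, the total mass is at most $1$.

Let $\sigma$ be a proper prefix, possibly empty, of such a sequence. Let
$\nu(\sigma)$ be the total mass of its extensions, and let
$q_\sigma(i,S)=\nu(\sigma,(i,S))/\nu(\sigma)$ be the conditional
distribution of the next pair. Write
$$
g\,q_\sigma(i,S)=z_i^\sigma\,\pi_i^\sigma(S),
$$
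where $\pi^\sigma_i$ is a probability distribution, taken to be uniform
if $z^\sigma_i=0$. Then $\sum_iz^\sigma_i=g$. The family $\mathcal P$
consists of all the $\pi^\sigma$ and the uniform predictor. Its size is
at most $1+\sum_{j<t}(gM)^j\le(gM)^t$.

If $|I|<3t$, take $I'=\emptyset$. Otherwise, delete fewer than $t$
indices from $I$ so that its size $h\ge3t$ is divisible by $t$. This does
not decrease the share. Let $i_1,\ldots,i_h$ be a uniformly random
ordering of $I$, and let $\sigma_j$ list the first $j$ of the pairs
$(i_1,S_{i_1}),(i_2,S_{i_2}),\ldots$\,. Cut the ordering into $h/t$ blocks
of length $t$. The blocks are identically distributed, so
Lemma~\ref{lem:share} and the chain rule give
$$
\log\rho(S_I)\le\frac ht\,E\bigl[\log\rho(S_{\{i_1,\ldots,i_t\}})\bigr]
\le\frac ht\sum_{j=1}^t
E\bigl[\log\bigl(gN^{1/t}q_{\sigma_{j-1}}(i_j,S_{i_j})\bigr)\bigr].
$$
Hence, for some $j$ and some value $\sigma$ of $\sigma_{j-1}$, the
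conditional expectation of the $j$th logarithm is at least
$\frac1h\log\rho(S_I)$. Given $\sigma$, the index $i_j$ is uniform on the
set $I'$ of indices in $I$ that do not occur in $\sigma$. Therefore
$$
\prod_{i\in I'}N^{1/t}z_i^\sigma\pi_i^\sigma(S_i)
\ge\rho(S_I)^{|I'|/h}\ge\rho(S_I).
$$
As $|I'|\ge t$, the inequality of arithmetic and geometric means gives
$\prod_{i\in I'}z_i^\sigma\le(g/t)^{|I'|}$. Finally,
$(g/t)N^{1/t}\le(K/t)(eK/t)^r\le\lambda$, and fewer than $2t$ indices have
been discarded in all.
\qed
\end{proof}

The predictor in Lemma~\ref{lem:predict} depends on $I$. The following
\emph{learning procedure} uses a small sample to produce one function
that serves all $I$. Its input consists of indices
$j_1,\ldots,j_u\in[g]$, with repetitions allowed, and an $r$-set $S_j$ for
each index $j$ that occurs. Start with $\phi_i(S)=1/M$ for all $i$ and $S$.
As long as some $\pi\in\mathcal P$ satisfies
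$\pi_{j_a}(S_{j_a})>\phi_{j_a}(S_{j_a})$ for at least $\gamma u/2$ values of
$a$, add the first such $\pi$ to $\phi$.

Whenever $a$ is counted in a round, the value $\phi_{j_a}(S_{j_a})$ is
smaller than $1$ and is then at least doubled. So each $a$ is counted at
most $\lceil\log M\rceil$ times, and there are at most $R$ rounds. In
particular, $\sum_S\phi_i(S)\le R+1$ for every $i$.

Let $S$ be a packing on $[g]$. We call $(j_1,\ldots,j_u)$ \emph{good for
$S$} if the function $\phi$ learned from these indices and the
corresponding sets of $S$ satisfies
\begin{equation}\label{eq:spread}
\rho(S_I)\le M^{4u}\prod_{i\in I}\lambda\phi_i(S_i)
\qquad\text{for all }I\subseteq[g].
\end{equation}

\begin{lemma}\label{lem:learn}
For every packing $S$ on $[g]$, a uniformly random element of $[g]^u$ is
good for $S$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Consider all pairs $(\phi,\pi)$, where $\pi\in\mathcal P$ and $\phi$ is the
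constant $1/M$ plus a sum of at most $R$ members of $\mathcal P$. There
are at most $(|\mathcal P|+1)^{R+1}=2^{O(g/\ell^5)}$ of them. For each pair
let $D(\phi,\pi)=\{i:\pi_i(S_i)>\phi_i(S_i)\}$. If this set has more than
$\gamma g$ elements, then by the Chernoff bound it contains fewer than
$\gamma u/2$ of the sampled indices with probability at most
$e^{-\gamma u/8}\le e^{-g/(8\ell^4)}$. By the union bound, the probability
that this happens for some pair is $2^{-\Omega(g/\ell^4)}\le\eta$.

If it happens for no pair, the stopping rule implies that the learned
$\phi$ satisfies $|D(\phi,\pi)|\le\gamma g\le u$ for all $\pi\in\mathcal P$.
Given $I$, take $\pi$ and $I'$ from Lemma~\ref{lem:predict}. For
$i\in I'\setminus D(\phi,\pi)$ we have $\pi_i(S_i)\le\phi_i(S_i)$. There are
at most $3t+u\le4u$ other indices in $I$, and for each of them we use
$\pi_i(S_i)\le1\le M\phi_i(S_i)$ and $\lambda\ge1$. This proves
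\eqref{eq:spread}.
\qed
\end{proof}

\begin{theorem}\label{thm:random}
There is a set $\Omega$ of size $2^{O(k/\ell)}$ and a $\Delta$-box
$B_\omega$ with $g$ factors for each $\omega\in\Omega$ such that, for uniform
$\omega$ and every $U$,
\begin{enumerate}
\item $E[B_\omega(U)]=F(U)$;
\item there is a random variable $B'$ with $0\le B'\le B_\omega(U)$,
$E[B']\ge(1-\eta)F(U)$ and $E[B'^2]\le\Lambda F(U)^2$.
\end{enumerate}
The values of the factors are fractions with numerator and denominator
at most $(kW)^{O(1)}$. All the boxes can be listed in time
$2^{O(k/\ell)}(\log W)^{O(1)}$.
\end{theorem}

\begin{proof}
Fix a prime $Q$ with $2M\le Q\le4M$, and note that $Q>\Delta$. A point of
$\Omega$ consists of indices $j_1,\ldots,j_u\in[g]$ and, for each $i\in[g]$,
a set $S_i^0\in\binom{[K]}r$ and two residues $x_i,y_i$ modulo $Q$. Thus
$|\Omega|=g^uM^gQ^{2g}=2^{O(k/\ell)}$.

Let $J=\{j_1,\ldots,j_u\}$, and learn $\phi$ from these indices and the sets
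$S^0_j$, $j\in J$. For each $i$, fill a table of length $Q$ so that every
$r$-set $S$ occurs at least $\lceil Q\phi_i(S)/(2R+2)\rceil$ times. This is
possible, since these numbers sum to at most $Q/2+M$. The relative
frequency $\psi_i(S)$ of $S$ in the table is then at least
$\phi_i(S)/(2R+2)$. Let $n_i(S)$ be the number of occurrences of $S$ at the
positions $x_i+vy_i$, $1\le v\le\Delta$, counted with multiplicity. These
positions are uniform and pairwise independent. Define
$$
\xi_i(S)=
\begin{cases}
M\cdot\mathbf 1[S=S_i^0], & i\in J,\\
n_i(S)/(\Delta\psi_i(S)), & i\notin J,
\end{cases}
\qquad B_\omega=(f_1\xi_1)*\cdots*(f_g\xi_g).
$$
This is a $\Delta$-box, and its values are as stated. The family
$\mathcal P$ and the boxes are computed by exhaustive enumeration in
rational arithmetic.

In what follows, $S$ and $S'$ range over the packings on $[g]$ with union
$U$. Write $\xi(S)=\prod_i\xi_i(S_i)$, so that
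$B_\omega(U)=\sum_Sf(S)\xi(S)$. For any fixed $j_1,\ldots,j_u$ we have
$E[\xi(S)]=1$. Indeed, $S^0_J=S_J$ has probability $M^{-|J|}$, and given
this event the $\xi_i(S_i)$ with $i\notin J$ are independent and have mean
$1$. This proves the first assertion.

Let $B'$ be the same sum restricted to those $S$ for which
$(j_1,\ldots,j_u)$ is good. By Lemma~\ref{lem:learn},
$E[B']\ge(1-\eta)F(U)$. To bound the second moment, condition on the
indices and on all the sets $S_i^0$. For $i\notin J$, pairwise independence
gives
$$
E[\xi_i(S_i)\xi_i(S'_i)]
\le1+\frac{\mathbf 1[S_i=S'_i]}{\Delta\psi_i(S_i)}
\le1+\frac{\gamma\cdot\mathbf 1[S_i=S'_i]}{\lambda\phi_i(S_i)} .
$$
Only packings with $S_J=S^0_J$ contribute to $B'$, and those that do
satisfy \eqref{eq:spread} for the present $\phi$. Let $\sum^*$ denote the
sum over the packings that satisfy both conditions. Expanding the
product over $i\notin J$ and using the third part of
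Lemma~\ref{lem:share}, we get
\begin{align*}
E[B'^2]&\le M^{2u}\sideset{}{^*}\sum_S f(S)\sum_{I\subseteq[g]\setminus J}\,
\prod_{i\in I}\frac{\gamma}{\lambda\phi_i(S_i)}\sum_{S':\,S'_I=S_I}f(S')\\
&\le M^{2u}F(U)\sideset{}{^*}\sum_S f(S)\sum_{I\subseteq[g]\setminus J}
\rho(S_I)\prod_{i\in I}\frac{\gamma}{\lambda\phi_i(S_i)}
\;\le\;M^{6u}(1+\gamma)^gF(U)^2 .
\end{align*}
Since $(1+\gamma)^g\le e^u\le M^u$, the second assertion follows.
\qed
\end{proof}

\section{Explicit Constructions}\label{sec:explicit}

The space $\Omega$ is small enough to be searched. However, the product
of $m$ such spaces, one for each group, is too large. We therefore
select a cover made of few boxes. The selection is guided by a cost
function, which will later describe the influence of the other groups.

\begin{theorem}\label{thm:cover}
Let $T=2K\Lambda\eta^{-3}=2^{O(g/\ell)}$. Given nonnegative rational costs
$c(\omega)$, $\omega\in\Omega$, one can find $\omega_1,\ldots,\omega_T\in\Omega$
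such that
$$
G=\frac1{(1-4\eta)T}\sum_{j=1}^TB_{\omega_j}
$$
is a $\Delta$-cover of $F$ and
$\frac1T\sum_jc(\omega_j)\le(1+\eta)E[c]$. The algorithm is deterministic,
and its running time is polynomial in $2^{k/\ell}$, $\log W$ and the bit
length of the costs.
\end{theorem}

\begin{proof}
Put $A=\Lambda/\eta$. For each $U$ with $F(U)>0$, let
$$
X_U(\omega)=\min\{1,\,B_\omega(U)/(AF(U))\}.
$$
By Theorem~\ref{thm:random} and the inequality $\min\{1,x\}\ge x-x^2$,
$$
E[X_U]\ge(1-\eta)/A-\Lambda/A^2=(1-2\eta)/A .
$$
Let $\theta=(1-4\eta)T/A$, which is an integer, and define the potential
$$
\Phi=\frac{\sum_jc(\omega_j)}{T\,E[c]}
+2(1-\eta)^{-\theta}\sum_{U:\,F(U)>0}\ \prod_{j=1}^T
\bigl(1-\eta X_U(\omega_j)\bigr).
$$
If $E[c]=0$, the first term is omitted. Suppose that the $\omega_j$ are
independent and uniform. Using $-\ln(1-\eta)\le\eta+\eta^2$, the expected
contribution of one set $U$ is at most
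$$
2\exp\bigl(\theta(\eta+\eta^2)-\eta(1-2\eta)T/A\bigr)
\le2e^{-\eta^2T/A}=2e^{-2K}.
$$
There are at most $2^K$ sets $U$, so $E[\Phi]\le1+\eta$.

Now choose $\omega_1,\omega_2,\ldots$ in turn, each time minimizing the
conditional expectation of $\Phi$. At most $M^g=2^{O(k/\ell)}$ sets have
$F(U)>0$, so these expectations can be computed exactly within the
stated time. At the end $\Phi\le1+\eta$, which gives the bound on the
cost.

Since $\Phi<2$ and $1-\eta x\ge(1-\eta)^x$ for $0\le x\le1$, every $U$ with
$F(U)>0$ satisfies $\sum_jX_U(\omega_j)\ge\theta$. Therefore
$\sum_jB_{\omega_j}(U)\ge\theta AF(U)=(1-4\eta)TF(U)$, as required.
\qed
\end{proof}

To reduce a universe of size $n$ to $[K]$, we need a balanced
$(n,k,K)$-splitter, in the terminology of \cite{AG1}, of subexponential
size. We use the following result of \cite{NN,AGHP}. In time
$2^{O(\kappa+\log(1/\epsilon))}N\log N$ one can construct a multiset of
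$2^{O(\kappa+\log(1/\epsilon))}\log N$ strings of $N$ bits in which, on any
$\kappa$ positions, every pattern has relative frequency within
$\epsilon$ of $2^{-\kappa}$.

\begin{theorem}\label{thm:splitter}
Let $n\ge k$ and $P=\prod_{a=0}^{k-1}(1-a/K)$. In time
$2^{O(k/\ell)}n\log n$ one can construct a family of $2^{O(k/\ell)}\log n$
functions from $[n]$ to $[K]$ such that, for every $k$-element set
$S\subseteq[n]$, the fraction of functions that are injective on $S$ lies
between $(1-\eta)P$ and $(1+\eta)P$.
\end{theorem}

\begin{proof}
Let $j=\lceil8k/\ell^2\rceil$ and $\mu=\binom k2/K\le j/16$. Then
$P\ge e^{-2\mu}\ge2^{-j}$. Apply the result just quoted with $N=n\log K$,
$\kappa=2j\log K$ and $\epsilon=(2kK)^{-2j}$, and read each string as a
function $h:[n]\to[K]$. The size and the time are as stated. The
probability of any event determined by $2j$ values of $h$ is within
$\epsilon K^{2j}=(2k)^{-2j}$ of its probability for a uniformly random
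function.

Fix $S$. For $a\in S$, let $d_a$ be the number of elements $a'<a$ of $S$ with
$h(a')=h(a)$. Let $e_i$ be the $i$th elementary symmetric polynomial in
the $d_a$. We claim that
\begin{equation}\label{eq:sieve}
\Bigl|\mathbf 1[h\text{ is injective on }S]-\sum_{i=0}^j(-1)^ie_i\Bigr|
\le e_j .
\end{equation}
This is a Bonferroni form of Whitney's broken circuit expansion. It is
clear if $h$ is injective on $S$. Otherwise $d_a=1$ for some $a$, and
$\sum_i(-z)^ie_i=(1-z)\prod_{b\ne a}(1-d_bz)$. The sum in \eqref{eq:sieve}
is then the coefficient of $z^j$ in $\prod_{b\ne a}(1-d_bz)$, whose absolute
value is at most $e_j$.

Each $e_i$ is a sum of at most $\binom k2^i/i!\le k^{2i}$ indicators, each
saying that $h$ is constant on every edge of a certain forest with $i$
edges. For a uniformly random function it follows that
$E[e_j]\le\mu^j/j!\le(e/16)^j\le4^{-j}$. On passing to our family, the
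expectations of $e_0,\ldots,e_j$ change by a total of at most
$2k^{2j}(2k)^{-2j}=2\cdot4^{-j}$. Apply \eqref{eq:sieve} to both
distributions. The two probabilities of injectivity differ by at most
$6\cdot4^{-j}\le6\cdot2^{-j}P\le\eta P$.
\qed
\end{proof}

\section{Approximate Counting of Packings and Subgraphs}\label{sec:counting}

A number $x$ approximates $y\ge0$ within a factor of $\delta$ if
$y/\delta\le x\le\delta y$.

\begin{definition}
A Boolean tensor network is a bipartite multigraph, whose edges are
called wires, with a table at each vertex. The table assigns a ring
element to every assignment of bits to the incident wires. The value of
the network is the sum, over all assignments of bits to all wires, of
the product of the selected table entries.
\end{definition}

We need the following special case of Theorem D.1 of \cite{OpenAI}. The
general statement is reproduced in \cite[Hypothesis 1]{WW} and in the
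proof of \cite[Lemma 3.4]{ELSX}.

\begin{theorem}[\cite{OpenAI}]\label{thm:contraction}
Fix a constant $C$, and let $s\ge2$. Consider a Boolean tensor network
over the integers modulo $2^w$, where $w\le Cs$, with at most $Cs$ vertices,
at most $Cs$ wires and maximum degree at most $\lceil s^{9/10}\rceil$. If
its tables are given explicitly and its description has length $L$, then
its value can be computed deterministically in time
$(s+L)^{O(1)}2^{O(s/\sqrt{\log s})}$.
\end{theorem}

Put $\tau=k\log\log k/\sqrt{\log k}$. The next lemma evaluates sparse
instances. The encoding of subsets by wires follows
\cite{OpenAI,ELSX,WW}.

\begin{lemma}\label{lem:evaluate}
Let $b_1,\ldots,b_p$ be nonnegative functions on $\binom{[K]}r$, each with at
most $\Delta=\ell^{O(1)}$ nonzero values. Suppose that these values are
fractions with numerator and denominator at most $(kW)^{O(1)}$. A number
between $(1-\eta)Z(b_1,\ldots,b_p)$ and $Z(b_1,\ldots,b_p)$ can be computed
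deterministically in time $2^{O(\tau)}W^{O(1)}$.
\end{lemma}

\begin{proof}
Let $D=\lceil k^{1/4}\rceil$. Divide $[p]$ into rows $R_1,\ldots,R_D$ and $[K]$
into columns $C_1,\ldots,C_D$, in both cases as evenly as possible. Let
$A_{xy}$ be the set of elements of $C_y$ that lie in some set $S$ with
$b_i(S)>0$ and $i\in R_x$. Then $\sum_{x,y}|A_{xy}|\le k\Delta$.

Classify the packings by the numbers $d_{xy}$ of elements of $C_y$ used by
the sets with indices in $R_x$. There are at most $(k+1)^{D^2}=2^{O(\tau)}$
possible matrices $(d_{xy})$. We may assume that $d_{xy}\le|A_{xy}|$, that
row $x$ sums to $r|R_x|$, and that column $y$ sums to at most $|C_y|$.

For each matrix, build a network with one vertex for each row and one
for each column. Join row $x$ to column $y$ by
$\lceil\log\binom{|A_{xy}|}{d_{xy}}\rceil$ wires, which encode a subset of
$A_{xy}$ of size $d_{xy}$. Unused codes give entry zero. The table of row $x$
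contains the convolution of the $b_i$, $i\in R_x$, evaluated at the union of
the encoded subsets. The table of a column contains $1$ if its encoded
subsets are pairwise disjoint, and $0$ otherwise. Over the rationals,
the value of this network is the total weight of the packings with
matrix $(d_{xy})$.

Let $s=\lceil k\log(e\Delta)\rceil=O(k\log\log k)$. The number of wires is at
most $D^2+\log\binom{k\Delta}{k}\le2s$. Every degree is
$O(D+(K/D)\log K)=O(k^{3/4}\ell^3)$, which is at most $s^{9/10}$. The tables
can therefore be computed by enumeration in time
$2^{O(k^{9/10})}(\log W)^{O(1)}$.

It remains to reduce the precision. Let $\beta=\lceil\log(D/\eta)\rceil$.
Write each nonzero row entry as $2^av$, with $a$ an integer and
$2^\beta\le v<2^{\beta+1}$, and replace $v$ by $\lfloor v\rfloor$. This
multiplies the value of the network by a factor between $1-\eta$ and $1$.
The exponent $a$ has $O(k\log(kW))$ possible values. Enumerate one exponent
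for each row. As $(\log W)^D\le2^{D^2+(\log\log W)^2}$, there are
$2^{O(\sqrt k)}W$ choices.

For each choice, keep only the row entries with the chosen exponents,
and divide them by the corresponding powers of $2$. The resulting
network has nonnegative integer entries and value less than
$2^{2s+D(\beta+1)}\le2^{3s}$. Theorem~\ref{thm:contraction}, with $w=3s$,
computes this value exactly in time $2^{O(\tau)}$. Restore the powers of
$2$ and add the results.
\qed
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Fix $r$, and let $k=rp$. Given functions $f_1,\ldots,f_p$ on $\binom{[n]}r$
with nonnegative integer values at most $n^{O(1)}$, the sum
$Z(f_1,\ldots,f_p)$ can be approximated deterministically within a factor
of $1+2^{-\sqrt k}$ in time $2^{O(k\log\log k/\sqrt{\log k})}n^{O(1)}$.
\end{theorem}

\begin{proof}
If $k>n$ the sum is zero, and if $k$ is bounded it can be computed by
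enumeration. Otherwise take the family of Theorem~\ref{thm:splitter}. For
a function $h$ in it and $C\in\binom{[K]}r$, let
$f_i^h(C)=\sum_{S:\,h(S)=C}f_i(S)$. Then $Z(f_1^h,\ldots,f_p^h)$ is the total
weight of the packings on whose union $h$ is injective. Its average over
$h$, divided by $P$, lies between $1-\eta$ and $1+\eta$ times the required
sum. It therefore suffices to approximate the sum within a factor of
$1+O(m\eta)$ when the universe is $[K]$ and the values are at most
$W=n^{O(1)}$.

Divide the functions evenly into $m$ groups, with convolutions
$F_1,\ldots,F_m$. We have to approximate $Z=Z(F_1,\ldots,F_m)$. The algorithm
maintains a cover $G_a$ of each $F_a$, of the form given by
Theorem~\ref{thm:cover}. The initial covers are obtained with zero costs.

Let $Y=Z(G_1,\ldots,G_m)$. Each cover has size $2^{O(k/(m\ell))}$, so by
linearity $Y$ is a positive combination of $2^{O(k/\ell)}$ sums to which
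Lemma~\ref{lem:evaluate} applies. We can thus compute an estimate
$\widetilde Y$ with $(1-\eta)Y\le\widetilde Y\le Y$. The same is true when one
cover is replaced by a single box.

In each round, do the following for every $a\in[m]$. For every $\omega$ in
the sample space of group $a$, let $c(\omega)$ be the estimate of
$$
Z(G_1,\ldots,G_{a-1},B_\omega,G_{a+1},\ldots,G_m).
$$
Apply Theorem~\ref{thm:cover} with these costs to obtain a cover $G'_a$.
Let $Y'_a$ be the value of $Y$ with $G'_a$ in place of $G_a$, and compute its
estimate $\widetilde Y'_a$. If $\widetilde Y'_a<(1-\eta)\widetilde Y$ for some
$a$, replace $G_a$ by $G'_a$ for one such $a$, set
$\widetilde Y=\widetilde Y'_a$, and begin a new round. Otherwise, output
$\widetilde Y$.

Any nonzero value of $Y$ lies between $(kW)^{-O(k)}$ and $(kW)^{O(k)}$. Hence
there are $O(\eta^{-1}k\log(kW))$ rounds. Each round takes time
$2^{O(\tau)}W^{O(1)}$, and the total time is as claimed.

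Consider the last round, and let $Y_a$ be as in Lemma~\ref{lem:compose}.
Since $E[B_\omega]=F_a$, we have $E[c]\le Y_a$. Consequently
$$
Y'_a\le\frac{(1+\eta)E[c]}{(1-4\eta)(1-\eta)}\le\frac{Y_a}{1-6\eta}.
$$
As the algorithm has stopped,
$Y'_a\ge\widetilde Y'_a\ge(1-\eta)\widetilde Y\ge(1-\eta)^2Y$. Thus
$Y_a\ge(1-8\eta)Y$ for every $a$, and Lemma~\ref{lem:compose} gives
$(1-8m\eta)Y\le Z\le Y$. The overall approximation factor is
$1+O(m\eta)\le1+2^{-\sqrt k}$.
\qed
\end{proof}

If every $f_i$ is the indicator of the edges of an $r$-uniform hypergraph,
then $Z(f_1,\ldots,f_p)/p!$ is its number of matchings with $p$ edges. Taking
$k=n$ gives the following.

\begin{corollary}
For fixed $r$, the number of perfect matchings in an $r$-uniform
hypergraph on $n$ vertices can be approximated deterministically within
a factor of $1+2^{-\sqrt n}$ in time $2^{O(n\log\log n/\sqrt{\log n})}$.
\end{corollary}

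A \emph{copy} of $H$ in $G$ is a subgraph, not necessarily induced, that is
isomorphic to $H$. If $G$ has vertex weights, which we take to be positive
integers at most $n^{O(1)}$, the weight of a copy is the product of the
weights of its vertices. The vertex integrity of a directed graph is
that of its underlying graph.

\begin{theorem}\label{thm:subgraph}
Fix $r$. Let $H$ have $k$ vertices and vertex integrity at most $r$, and let
$G$ be a vertex-weighted graph on $n$ vertices. The graphs may be both
directed or both undirected. The total weight of the copies of $H$ in $G$
can be approximated deterministically within a factor of $1+2^{-\sqrt k}$
in time $2^{O(k\log\log k/\sqrt{\log k})}n^{O(1)}$.
\end{theorem}

\begin{proof}
Assume $k\le n$. Find by enumeration a set $X$ of at most $r$ vertices such
that the components $C_1,C_2,\ldots$ of $H-X$ have at most $r$ vertices each.
Append empty sets to this list until it has $p=16k$ members. For each $i$,
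introduce a private set $D_i$ of $r-|C_i|$ new elements.

Fix an embedding $\varphi$ of $H[X]$ in $G$. For each
$S\subseteq V(G)\setminus\varphi(X)$ of size $|C_i|$, let $f_i(S\cup D_i)$ be
the weight of $S$ times the number of bijections from $C_i$ to $S$ that extend
$\varphi$ to an embedding of $H[X\cup C_i]$. All other values of $f_i$ are
zero. The embeddings of $H$ that extend $\varphi$ have total weight
$Z(f_1,\ldots,f_p)$ times the weight of $\varphi(X)$.

Apply Theorem~\ref{thm:main} to each of the at most $n^r$ maps $\varphi$.
This approximates the total weight of all embeddings within a factor of
$1+2^{-4\sqrt k}$. The same computation with $G=H$ and unit weights
approximates the number of automorphisms of $H$. Output the quotient.
\qed
\end{proof}

\section{Approximate Counting of Paths and Cycles}\label{sec:lower}

As in \cite{ELSX,KK}, a running time is called \emph{subexponential} if it
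is at most $2^{k/s(k)}n^{O(1)}$ for a computable, nondecreasing and
unbounded function $s$.

We reduce from the problem of deciding whether a graph $\Gamma$ has a
clique of size $q\ge3$. We may assume that $\Gamma$ has an edge and that its
vertex set is $\{0,1\}^b$, with $N=2^b$ vertices. Our reductions take time
polynomial in $N$ and $q$, and they produce patterns with $k=O(q^4\log N)$.
A subexponential algorithm then implies $\mathrm{FPT}=\mathrm{W}[1]$.
Indeed, either $s(k)\ge q^4$ and $2^{k/s(k)}=N^{O(1)}$, or $k$ is bounded by a
computable function of $q$.

We use the usual grid formulation of Clique. A \emph{cell} is a pair
$(i,j)$ of residues modulo $q$. A pair $(x,y)$ of vertices of $\Gamma$ is
\emph{allowed} in this cell if $i=j$ and $x=y$, or if $i\ne j$ and $xy$ is an
edge. A choice of an allowed pair $(x_{ij},y_{ij})$ in every cell is
\emph{consistent} if $x_{ij}=x_{i,j+1}$ and $y_{ij}=y_{i+1,j}$ for all $i,j$. A
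consistent choice exists if and only if $\Gamma$ has a $q$-clique, the
clique being $\{x_{ii}\}$.

\begin{theorem}\label{thm:paths}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, no deterministic subexponential
algorithm approximates the number of simple paths on $k$ vertices in an
unweighted undirected $n$-vertex graph within a factor of $n$. The same
holds for simple cycles.
\end{theorem}

\begin{proof}
The construction has three steps.

\emph{Conflicts.} For each cell, take two rooted binary trees. The first
consists of the prefixes of the words $xy$, and the second of the
prefixes of the words $yx$, where $(x,y)$ ranges over the allowed pairs.
Identify the leaf $xy$ of the first tree with the leaf $yx$ of the second.
Order the cells, and identify the second root of each cell with the
first root of the next. Let $v_0$ be the first root of the first cell and
$v_1$ the second root of the last. Subdivide every edge into an upper and
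a lower half, and call the result $G_0$. It has maximum degree at most $4$.
The distance from $v_0$ to $v_1$ is $L=8bq^2$, and the paths of this length
between them correspond to the choices of one allowed pair in each
cell.

For a word $w$ with $1\le|w|\le b$, let $\bar w$ be $w$ with its last bit
flipped. Declare that the upper half of the edge above $w$ in the first
tree of cell $(i,j)$ \emph{conflicts} with the lower half of the edge
above $\bar w$ in the first tree of cell $(i,j+1)$, whenever both exist. Do
the same for the second trees of the cells $(i,j)$ and $(i+1,j)$. Every edge
of $G_0$ is in at most one conflict. Two words of length $b$ differ exactly
when, for some $w$, one has prefix $w$ and the other has prefix $\bar w$. So
$\Gamma$ has a $q$-clique if and only if $G_0$ has a $v_0$--$v_1$ path of length
$L$ that contains no two conflicting edges.

\emph{Scores.} We form a graph $G_1$ with integer scores on its edges. An
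edge of $G_0$ that is in no conflict becomes a path of five edges of score
$0$. A conflicting pair $aa',cc'$ becomes a gadget, similar to the
exclusive-or gadgets used for Hamiltonian cycles \cite{GJT}. It has four
new vertices $z_1,\ldots,z_4$ and the following edges:
$$
az_1,\ a'z_2,\ cz_3,\ c'z_4\ \text{ of score }-1;\qquad
z_1z_2,\ z_3z_4\ \text{ of score }0;\qquad
z_2z_3,\ z_4z_1\ \text{ of score }1 .
$$
A simple path with no end among the $z_i$ uses zero, two or four of the
edges of score $-1$. Its score in the gadget is therefore at most $0$.
Equality holds only if it uses no edge of the gadget, or if it uses
exactly one of the paths $az_1z_4z_3z_2a'$ and $cz_3z_2z_1z_4c'$. Both of
these have five edges. Hence every $v_0$--$v_1$ path in $G_1$ has score at
most $0$, and one with $5L$ edges and score $0$ exists if and only if $\Gamma$
has a $q$-clique. Finally, attach a pendant edge of score $5$ to each of
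$v_0$ and $v_1$, and put $k_0=5L+2$.

\emph{Multiplicities.} Let $X$ be a large constant multiple of $q^2$. Obtain
$G_2$ from $G_1$ by subdividing every edge into $X$ edges, each with the score
of the original edge. Obtain $G$ from $G_2$ by replacing every edge of score
$z$ with $N^{z+1}$ internally disjoint paths of length $2$. Then $G$ has
$n=O(Xq^2N^8)$ vertices. We count its paths with $2Xk_0$ edges, so that
$k=O(q^4\log N)$.

If $\Gamma$ has a $q$-clique, then $G_2$ has a path with $Xk_0$ edges and score
$10X$. It gives $N^{Xk_0+10X}$ paths in $G$.

Suppose that $\Gamma$ has no $q$-clique. We claim that every path $P$ in $G_2$
with $Xk_0$ or $Xk_0-1$ edges has score at most $9X$. A subdivided gadget
contributes at most $2X$. It contributes at most $0$ unless an end of $P$ is
one of its vertices other than $a,a',c,c'$. So if $P$ uses edges of at most
one of the two subdivided pendant edges, its score is at most $5X+4X$.
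Otherwise $P$ consists of a subdivided $v_0$--$v_1$ path of $G_1$ and $y\le2X$
edges of score $5$. If $y\le X$, the score is at most $5X$. If $y>X$, then
considering the length of $P$ modulo $X$ shows that the $v_0$--$v_1$ path has
exactly $5L$ edges in $G_1$. Its score in $G_2$ is then at most $-X$, and the
claim follows.

A path of $G$ with $2Xk_0$ edges has either both ends or neither end in
$V(G_2)$. In the second case, delete its ends. What remains projects to a
path $P$ as in the claim. At most $(4N^6)^2N^{Xk_0+9X}$ paths of $G$ project to
the same $P$. There are at most $8|V(G_2)|\,3^{k_0}$ choices for $P$, since the
maximum degree is at most $4$ and at most $k_0$ interior vertices of $P$ have
degree greater than $2$. The number of paths in $G$ is thus at most
$XN^{Cq^2}N^{Xk_0+9X}$ for an absolute constant $C$.

When $X/q^2$ is a sufficiently large constant, $N^X>XN^{Cq^2}n^2$. An
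approximation within a factor of $n$ therefore distinguishes the two
cases.

For cycles, replace the two pendant edges by one edge $v_0v_1$ of score $1$,
and put $k_0=5L+1$. The cycles of $G$ with $2Xk_0$ edges project to the cycles
of $G_1$ with $k_0$ edges. Such a cycle has score at most $0$ in every gadget,
so one of positive score exists if and only if $\Gamma$ has a $q$-clique.
The count is at least $N^{Xk_0+X}$ in that case and at most $N^{Cq^2}N^{Xk_0}$
otherwise.
\qed
\end{proof}

A class of graphs is \emph{hereditary} if it is closed under taking
induced subgraphs. The following lemma is a standard application of
Ramsey's theorem.

\begin{lemma}\label{lem:ramsey}
A hereditary class of unbounded vertex integrity contains all cliques,
all complete bipartite graphs, all paths, or all disjoint unions of
stars.
\end{lemma}

\begin{proof}
If not, there is an $a$ such that no member $H$ has an induced $K_a$,
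$K_{a,a}$, path on $a$ vertices, or disjoint union of $a$ stars $K_{1,a}$. Take
a maximal family of vertex-disjoint induced stars $K_{1,a}$ in $H$. After
its deletion, every component has bounded degree by Ramsey's theorem
and has diameter less than $a$. So the components have bounded size, and
it remains to bound the number of stars in the family.

Order the stars and the vertices in each star. Color each pair of stars
by the set of pairs $(x,y)$ for which vertex $x$ of the earlier star is
adjacent to vertex $y$ of the later one. Let $a'$ be the Ramsey number
$R(a,a)$. If the family is large enough, some $2a'$ stars have the same
color on all their pairs. This color is not empty, as there is no
induced union of $a$ stars. If it contains $(x,y)$, then the vertices $x$ of
the first $a'$ stars are adjacent to the vertices $y$ of the last $a'$. Each
side contains an independent set of size $a$, giving an induced $K_{a,a}$.
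This is a contradiction.
\qed
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal H$ be a hereditary class of graphs. Consider the problem of
approximating the total weight of the copies of a given $H\in\mathcal H$ in
a vertex-weighted undirected graph. If $\mathcal H$ has bounded vertex
integrity, there is a deterministic subexponential algorithm with
factor $1+2^{-\sqrt k}$. Otherwise there is none even with factor $n$,
unless $\mathrm{FPT}=\mathrm{W}[1]$. The same holds for counting copies of
orientations of members of $\mathcal H$ in unweighted directed graphs.
\end{theorem}

\begin{proof}
The algorithm is given by Theorem~\ref{thm:subgraph}. For the lower
bound, apply Lemma~\ref{lem:ramsey}. An approximation decides whether a
copy exists, and this is $\mathrm{W}[1]$-hard for cliques and, by Lin's
theorem \cite{Lin}, for the graphs $K_{a,a}$. Paths are handled by
Theorem~\ref{thm:paths}. These three cases carry over to directed graphs
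if every edge of $G$ is replaced by two opposite arcs and paths are
oriented consistently.

For unions of stars we encode Clique by sets of logarithmic size, as is
done for Set Cover in \cite{KPSXZ}. For each cell $(i,j)$ and each allowed
pair $(x,y)$, form a set of size $d=4b+2q^2$. It contains $2q^2$ elements that
belong to all sets of this cell and to no others, and for every $z\in[b]$
it contains
\begin{gather*}
(\mathrm{row},i,j,z,x_z),\qquad(\mathrm{row},i,j-1,z,1-x_z),\\
(\mathrm{col},i,j,z,y_z),\qquad(\mathrm{col},i-1,j,z,1-y_z).
\end{gather*}
Families of $q^2$ pairwise disjoint sets correspond exactly to consistent
choices. Let $G$ be the incidence graph of sets and elements, with $n$
vertices, and let $H$ consist of $q^2$ disjoint stars $K_{1,d}$. In the
directed case, orient $G$ from sets to elements and $H$ from centers to
leaves. Then $G$ contains $H$ if and only if $\Gamma$ has a $q$-clique.

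In the undirected case, give weight $n^2$ to the elements and weight $1$ to
the sets. A $q$-clique gives a copy of weight $n^{2dq^2}$. If there is no
$q$-clique, every copy has a star centered at an element. Such stars have
total weight at most $n^{d+3}$, and all stars $K_{1,d}$ have total weight at
most $n^{2d+1}+n^{d+3}\le n^{2d+2}$. Since $d\ge2q^2+4$, the total weight of
the copies of $H$ is at most
$$
n^{d+3}\,n^{(2d+2)(q^2-1)}\le n^{2dq^2-3}.
$$
An approximation within a factor of $n$ distinguishes the two cases.
\qed
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

\begin{itemize}
\item Theorem~\ref{thm:paths} does not exclude an algorithm for paths
with running time $(1+\epsilon)^kn^{c(\epsilon)}$ for every $\epsilon>0$. We
were not able to obtain one. Our method needs a short list of candidates
for each piece of bounded size, and in a path the endpoints of such a
piece already range over all $n$ vertices.

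\item In the undirected part of Theorem~\ref{thm:dichotomy}, vertex weights
are used only for unions of stars. For unweighted undirected graphs, the
hereditary classes that remain unclassified are those of unbounded
vertex integrity that exclude a clique, a complete bipartite graph and a
path.

\item Theorem~\ref{thm:contraction} enters the proof of
Theorem~\ref{thm:main} only through Lemma~\ref{lem:evaluate}. Independently
of it, we have a deterministic reduction from approximate counting of
packings to $2^{O(k/\log k)}n^{O(1)}$ instances in which every set has
$(\log k)^{O(1)}$ candidates. A faster algorithm for those instances would
improve Theorems~\ref{thm:main} and~\ref{thm:subgraph}, down to the cost of
this reduction.
\end{itemize}

\end{document}
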